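\documentclass{elsart}
\usepackage{amsmath}

\begin{document}
\title{Tsallis entropy as the optimal cost of a YES/NO search}
\author{Claude}
\date{Autonomous unpublished manuscript}

{\scriptsize Abstract: A particle is hidden in one of several cells of
arbitrary volumes $p_i$. For every real $q>0$ we describe a search in
which the least mean number of YES/NO questions lies between the
normalized Tsallis entropy $H_q$ and $H_q+\min\{1,\sum_i p_i^q\}$.
These bounds are sharp and extend, with a suitable price per question,
to every concave entropy of trace form. For many independent particles
we find the limit of the excess over $H_q$ when $q<1$ and its exact
order when $q>1$. The same search gives R\'enyi entropy to within one
bit.

\noindent {\it PACS:} 05.20.-y; 05.90.+m; 89.70.+c

\noindent {\it Keywords}: Nonextensive statistics, Generalized
entropies, Optimal search}

\bigskip

Shannon entropy is, to within one, the least mean number of YES/NO
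questions needed to find a hidden object \cite{S}. Wilk and
W\l odarczyk \cite{WW} proposed that Tsallis entropy \cite{T} takes
over this role when recognizing the object requires more, or less,
than finding its cell. Their example has equally probable cells, and
its link with the number of questions is an analogy: a sum of
probabilities of false identification is adopted as the counterpart of
that number. They left open whether other entropies can be obtained in
a similar way. Suyari \cite{Su} showed that Tsallis entropy is a lower
bound on a $q$-weighted length of code trees. To identify it with the
cost of a search one also needs strategies which come close to such a
bound.

In this note we construct these strategies. The cells are arbitrary,
$q$ is any positive number, and the quantity minimized is the mean
number of questions actually asked. We measure Tsallis entropy $S_q$
in units of the entropy of a fair coin, as in \cite{HC}:
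\begin{equation}
H_q(p)=\frac{S_q(p)}{S_q(\frac12,\frac12)}
=\frac{\sum_i p_i^q-1}{\lambda-1},\qquad \lambda=2^{1-q}.
\label{eq:Hq}
\end{equation}
Formulas at $q=1$ are understood as limits. We shall prove that the
optimal number of questions $C_q(p)$ satisfies
\begin{equation}
H_q(p)\;\le\; C_q(p)\;\le\; H_q(p)+\min\Big\{1,\sum_i p_i^q\Big\},
\label{eq:mainq}
\end{equation}
and that this is a case of a statement valid for all concave entropies
of trace form.

Take a phase space of unit volume, divided into $M$ cells of volumes
$p_1,\dots,p_M>0$, and place a particle in it uniformly at random. A
{\it question} divides the region known to contain the particle into
two parts and tells us in which part it lies. The division may pass
through cells. A {\it strategy} $T$ is a finite binary tree of such
divisions in which each final region, or {\it leaf}, lies inside one
cell. To specify a strategy it is enough to give a binary tree whose
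leaves carry volumes and cell labels, with the volumes labelled $i$
adding up to $p_i$. We write $w_v$ for the volume divided by question
$v$, and $a_v\le b_v$ for the volumes of its parts.

Suppose now that the particle is not an ideal point. As in \cite{WW}
there are three situations, which we model as
follows\footnote{In \cite{WW} early recognition is associated with
$q<1$. When questions are counted it corresponds to $q>1$, since it
lowers their number.}:
\begin{itemize}
\item The particle is hard to detect ($0<q<1$). Each time a question is
put to a region of volume $w$, it is answered with probability
$w^{1-q}$, independently of everything else. It is repeated until
answered, on average $w^{q-1}$ times.

\item The search is the usual one ($q=1$), with each question asked
once.

\item The particle can be recognized early ($q>1$). It has a random
size $\nu$, independent of its position, with
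${\rm Prob}(\nu<w)=w^{q-1}$ for $0\le w\le1$. It reveals itself, and
the search stops, as soon as the region has volume at most $\nu$.
\end{itemize}
The particle lies in the region of $v$ with probability $w_v$. In all
three situations, therefore, the least mean number of questions is
\begin{equation}
C_q(p)=\inf_T\sum_{v}w_v^{\,q}. \label{eq:Cq}
\end{equation}

It takes no more work to treat a general entropy. Let $f$ be continuous
and concave on $[0,1]$, with $f(0)=f(1)=0$ and with the unit fixed by
$2f(\frac12)=1$. Put
\begin{equation}
H(p)=\sum_i f(p_i),\qquad g(w)=2f\Big(\frac w2\Big)-f(w).
\label{eq:fg}
\end{equation}
If a question put to a region of volume $w$ has the price $g(w)/w$,
the mean cost of a strategy and the optimal cost are
\begin{equation}
C(T)=\sum_v g(w_v),\qquad C(p)=\inf_T C(T). \label{eq:C}
\end{equation}
The choice $f_q(x)=(x^q-x)/(\lambda-1)$ gives $g(w)=w^q$, and so
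returns Eqs. (\ref{eq:Hq}) and (\ref{eq:Cq}).

We shall use concavity in the following form: if $x_1+x_2=y_1+y_2$ and
$y_1,y_2$ lie between $x_1$ and $x_2$, then
\begin{equation}
f(x_1)+f(x_2)\le f(y_1)+f(y_2). \label{eq:conc}
\end{equation}
In particular $f(a+b)\le f(a)+f(b)$. Define the {\it waste} of a
division into parts $a$ and $b$ by
\begin{equation}
J(a,b)=2f\Big(\frac{a+b}2\Big)-f(a)-f(b)\ge0 ,
\end{equation}
so that $J(0,w)=g(w)$. For $a\le b\le c$, both $b$ and $(a+c)/2$ lie
between $(a+b)/2$ and $(b+c)/2$, and Eq. (\ref{eq:conc}) gives
$J(a,b)+J(b,c)\le J(a,c)$. Consequently, for any intervals
$[a_k,b_k]\subset[0,s]$ with disjoint interiors,
\begin{equation}
\sum_k J(a_k,b_k)\le g(s). \label{eq:super}
\end{equation}

Notice that $g(w_v)=f(a_v)+f(b_v)-f(w_v)+J(a_v,b_v)$. When this is
summed over all questions the intermediate regions cancel, leaving
\begin{equation}
C(T)=\sum_{{\rm leaves}\ l}f(w_l)+\sum_v J(a_v,b_v).
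\label{eq:balance}
\end{equation}
The leaves inside cell $i$ contribute at least $f(p_i)$. Hence
\begin{equation}
C(p)\ge H(p). \label{eq:lower}
\end{equation}
A strategy can thus lose in two ways: by dividing unevenly and by
cutting cells.

Our first strategy cuts no cell. It is the tree of Huffman \cite{Hu},
obtained by starting from the single cells and repeatedly merging the
two groups of smallest volume. Number the mergers backwards, so that
merger $k$ leaves $k$ groups, and let it join volumes $a_k\le b_k$.
After this merger all groups have volume at least $b_k$. This gives
the ordering used by Gallager \cite{G} for Shannon entropy,
\begin{equation}
1\ge b_1\ge a_1\ge b_2\ge a_2\ge\dots \label{eq:sibling}
\end{equation}
The intervals $[a_k,b_k]$ therefore have disjoint interiors. Since
$g(1)=1$, Eqs. (\ref{eq:super}) and (\ref{eq:balance}) yield
\begin{equation}
C(p)\le H(p)+\sum_kJ(a_k,b_k)\le H(p)+1. \label{eq:first}
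\end{equation}

For a bounded entropy, such as $H_q$ with $q>1$, an error of one
question is comparable to the entropy itself, and a second strategy is
needed. We grow its tree from the root. At each stage some leaves are
{\it closed}, meaning that they have received a cell label, and the
others are {\it open}. The part of a cell not yet assigned to closed
leaves, if it is not empty, will be called a {\it piece}. We maintain
two conditions: open leaves and pieces have the same total volume, and
every open leaf is at least as large as every piece. Both hold at the
start, when the root is the only leaf and the pieces are the whole
cells.

At each stage take any open leaf, of volume $y$, and a largest piece,
of volume $x\le y$. If $y>x$ there must be other pieces; let $x'\le x$
be the volume of a largest one among them, and put $r=y-x$. Exactly
one of the following moves applies:
\begin{itemize}
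\item[(a)] If $y\ge2x$, divide the leaf into two open leaves of volume
$y/2$.

\item[(b)] If $y=x$, close the leaf by assigning the piece $x$ to it.

\item[(c)] If $x<y<2x$ and $r\ge x'$, divide the leaf into parts $x$
and $r$. Close the first with the piece $x$ and leave the second open.

\item[(d)] If $x<y<2x$ and $r<x'$, divide in the same way and close
both parts, the first with the piece $x$ and the second with a volume
$r$ cut from the piece $x'$.
\end{itemize}
Each move preserves both conditions, because new open leaves appear
only in (a), where $y/2\ge x$, and in (c), where $r\ge x'$. The
conditions imply that there are never more open leaves than pieces.
Move (a) adds an open leaf and every other move removes a piece, so
the construction stops. No piece and no open leaf then remains, and we
have a strategy $T$.

To bound its cost put $F(x)=2f(x/2)=f(x)+g(x)$, which is again
concave, and follow the quantity
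\begin{equation}
\Phi=\sum_{\text{questions so far}}g(w_v)
-\sum_{\text{open leaves}}f(y)+\sum_{\text{pieces}}F(x).
\end{equation}
It starts at $\sum_iF(p_i)$ and ends at $C(T)$. The four moves change
it by
\begin{align*}
{\rm (a)}\quad& F(y)-2f(y/2)=0,\\
{\rm (b)}\quad& f(x)-F(x)=-g(x)\le0,\\
{\rm (c)}\quad& F(x+r)-f(r)-F(x)=J(r,x)-g(x)\le0,\\
{\rm (d)}\quad& F(x+r)+F(x'-r)-F(x)-F(x')\le0.
\end{align*}
In (c) we used Eq. (\ref{eq:super}) with $[r,x]\subset[0,x]$. In (d)
we used Eq. (\ref{eq:conc}) for $F$, with $x'-r\le x'\le x\le x+r$.
Thus $C(T)\le\sum_iF(p_i)$. This sum is the entropy of the system
taken together with an independent fair coin.

Combining this with Eqs. (\ref{eq:lower}) and (\ref{eq:first}) we
arrive at our main result: {\it for every concave entropy
(\ref{eq:fg}) and every distribution $p$,}
\begin{equation}
H(p)\;\le\; C(p)\;\le\; H(p)+\min\Big\{1,\sum_i g(p_i)\Big\}.
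\label{eq:main}
\end{equation}
For $f=f_q$ this is Eq. (\ref{eq:mainq}). The result has the following
properties:
\begin{itemize}
\item Neither strategy refers to $f$. In the Tsallis case the searcher
needs to know only whether $q$ is below or above $1$.

\item If all $p_i$ are powers of $\frac12$, only moves (a) and (b)
occur, and Eq. (\ref{eq:balance}) gives $C(p)=H(p)$. For $M=2^L$ equal
cells,
\begin{equation}
C_q=H_q=1+\lambda+\dots+\lambda^{L-1}
=\frac{\lambda^L-1}{\lambda-1}. \label{eq:equal}
\end{equation}
The expression of \cite{WW} is then, apart from the unit, exactly an
optimal number of questions.

\item For no $f$ can the last term of Eq. (\ref{eq:main}) be multiplied
by a constant smaller than $1$. Indeed, for $p=(1-\epsilon,\epsilon)$
one has $C(p)=1$, whereas $H(p)\to0$ as $\epsilon\to0$.

\item For every $f$, $C(p)/H(p)\to1$ when the largest cell volume
$p_{\max}$ tends to $0$. To see this, note that $\phi(x)=f(x)/x$
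is nonincreasing, with a limit $A\in[1,\infty]$ at $0$, and that
$H(p)\ge\phi(p_{\max})$. If $A=\infty$ use Eq. (\ref{eq:first}). If
$A<\infty$ use $C(p)\le\sum_ip_i\phi(p_i/2)\le A$.

\item The assumptions on $f$ and $g$ are forced in the following sense.
Require that the entropy $f(a)+f(b)-f(a+b)$ gained by a question never
exceed its mean cost $g(a+b)$, and that it equal this cost when $a=b$.
Then $g$ is given by Eq. (\ref{eq:fg}) and $J\ge0$, so a continuous
$f$ must be concave.
\end{itemize}

One may ask whether cutting cells is really needed. Let $C_q^{\,0}(p)$
be the optimum over strategies which keep cells whole, i.e., over
ordinary code trees. For $q\le1$ the upper bound in Eq.
(\ref{eq:mainq}) was obtained with such a tree. For $q>1$, $q\ne3$,
there is a constant $K_q$ such that
\begin{equation}
C_q^{\,0}(p)-H_q(p)\le K_q\sum_ip_i^{\min\{q,3\}}, \label{eq:codes}
\end{equation}
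and the exponent $3$ cannot be raised.

To prove this, put $w=a+b$ and $\delta=b-a>0$. For $f=f_q$ the ratio
$J(a,b)/(w^{q-2}\delta^2)$ is a positive continuous function of
$\delta/w\in(0,1]$, with a finite positive limit at $0$. It therefore
lies between positive constants $c_q$ and $c_q'$. Divide every group
of cells as evenly as possible. Each cell in the heavier part has
$p_i\ge\delta$, since otherwise moving it would improve the balance.
Hence $b_v\delta_v^2\le\sum_{i\in v}p_i^3$, and
\[
J(a_v,b_v)\le2c_q'\,w_v^{q-3}\sum_{i\in v}p_i^3 .
\]
If the heavier part has two or more cells then $\delta\le b/2$, i.e.,
$b\le2w/3$. The volumes divided on the way to cell $i$ thus lie in
$[p_i,1]$, and each is at most $2/3$ of the preceding one. The sum of
$w_v^{q-3}$ along this path is at most a constant times
$\max\{1,p_i^{q-3}\}$, and Eq. (\ref{eq:balance}) gives Eq.
(\ref{eq:codes}). On the other hand, for an odd number $M\ge3$ of equal
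cells the first question alone wastes at least
$c_qM^{-2}=c_q\sum_ip_i^3$. Code trees therefore reach the accuracy of
Eq. (\ref{eq:mainq}) up to a constant factor when $q<3$, and can miss
it by an unbounded factor when $q>3$.

We turn next to a system of $n$ independent particles, searched as a
single point in the product phase space. Its cells have volumes
$p_{j_1}\cdots p_{j_n}$. Assume that $\log_2(p_j/p_l)$ is irrational
for some pair of cells, as it is for almost all $p$. Write
$Z=\sum_jp_j^q$ and define $\Delta_n$ by
\begin{equation}
C_q(p^{\otimes n})=\frac{Z^n-1}{\lambda-1}+\Delta_n ,
\end{equation}
where the first term is the nonadditive entropy $H_q(p^{\otimes n})$.
With $\tau=2\pi/\ln2$, the excess $\Delta_n$ behaves as follows when
$n\to\infty$:
\begin{itemize}
\item For $q>1$ it is exponentially small, of exact order $Z^n$:
\begin{equation}
\frac{\kappa_q}2-o(1)\le\frac{\Delta_n}{Z^n}\le1,\qquad
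\kappa_q=\frac{q(q-1)}{(1-\lambda)(q^2+\tau^2)}. \label{eq:large}
\end{equation}

\item For $0<q<1$, although the entropy grows exponentially,
$\Delta_n$ tends to a finite limit which does not depend on $p$:
\begin{equation}
\Delta_n\to\sum_{k=1}^\infty
\frac{\lambda\,\omega_k^q-\omega_{2k}^q-\omega_{2k+1}^q}{\lambda-1},
\qquad\omega_k=\log_2\Big(1+\frac1k\Big). \label{eq:small}
\end{equation}
\end{itemize}
The irrationality assumption enters only through the strict triangle
inequality
\begin{equation}
\Big|\sum_jp_j^{\,s+{\rm i}m\tau}\Big|<\sum_jp_j^{\,s}
\qquad(s\ \text{real},\ m=\pm1,\pm2,\dots). \label{eq:phase}
\end{equation}

We obtain Eq. (\ref{eq:large}) by applying the lower bound to a
different entropy. Let
\[
u(x)=x^q\sin^2(\pi\log_2x)
=\tfrac12\big(x^q-{\rm Re}\,x^{q+{\rm i}\tau}\big).
\]
Then $u''\le(q^2+\tau^2)x^{q-2}$, while
$f_q''=-q(q-1)x^{q-2}/(1-\lambda)$, so $f_q+\kappa_qu$ is concave. It
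is properly normalized because $u$ vanishes at $0$, $\frac12$ and $1$.
Since $2u(w/2)=\lambda u(w)$, its function $g$ is
$w^q-\kappa_q(1-\lambda)u(w)\le w^q$. Eq. (\ref{eq:lower}) now gives,
for every distribution and every $q>1$,
\begin{equation}
C_q(p)\ge H_q(p)+\kappa_q\sum_jp_j^q\sin^2(\pi\log_2p_j).
\end{equation}
For $p^{\otimes n}$ the last sum equals
$\frac12[Z^n-{\rm Re}(\sum_jp_j^{q+{\rm i}\tau})^n]$, which is
$(\frac12+o(1))Z^n$ by Eq. (\ref{eq:phase}). Together with Eq.
(\ref{eq:mainq}) this proves Eq. (\ref{eq:large}).

For $q<1$ we first show that the Huffman tree is exactly optimal. Fix
the shape and the labels of a tree. Its cost is a concave function of
the leaf volumes, which range over a product of simplices. The minimum
is therefore reached at a vertex, where each cell fills a single leaf.
Removing empty branches and the questions leading to them does not
raise the cost, so cutting cells does not help. We can then use the
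theorem of Glassey and Karp \cite{GK}: among binary trees with given
leaf weights, the Huffman tree minimizes the sum of any nondecreasing
concave function of the weights of the internal nodes. Hence
$\Delta_n=\sum_kJ(a_k,b_k)$.

Just before merger $k$ there are $k$ groups of volume at least $b_k$,
so $b_k\le1/k$. By Eq. (\ref{eq:super}),
$\sum_{k\ge K}J(a_k,b_k)\le K^{-q}$ for all $n$. Put $z_1=1$,
$z_{2k}=b_k$ and $z_{2k+1}=a_k$. Because
$\omega_k=\omega_{2k}+\omega_{2k+1}$, Eq. (\ref{eq:small}) will follow
once we show that $z_k\to\omega_k$ for each fixed $k$.

By Eq. (\ref{eq:sibling}) the $z_k$ list the volumes of all nodes in
nonincreasing order, and the $a_k+b_k$ do the same for the internal
nodes. Fix $K$ and take $n$ so large that all cells are smaller than
$1/K$. For $k\le K$ the largest of the $k$ groups left by merger $k$
has volume at least $1/k$, so it was formed by a merger numbered $k$
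or higher. Thus $a_k+b_k\ge1/k$ exceeds every cell volume, and
\begin{equation}
z_k=a_k+b_k=z_{2k}+z_{2k+1}\qquad(k\le K). \label{eq:rec}
\end{equation}
The groups left by merger $K$ then have volumes $z_K,\dots,z_{2K-1}$.

For an integer $m\ne0$ let $h(x)=x^{1+{\rm i}m\tau}$. It satisfies
$h(w)=2h(w/2)$ and $|h''(x)|=d_m/x$ with a constant $d_m$. Therefore
\[
|h(a+b)-h(a)-h(b)|
=\Big|\int_a^b\min\{t-a,b-t\}\,h''(t)\,dt\Big|\le d_m(b-a).
\]
Summing over the mergers $k\ge K$, for which
$\sum(b_k-a_k)\le b_K\le1/K$, we get
\begin{equation}
\Big|\sum_{k=K}^{2K-1}h(z_k)-\Big(\sum_jh(p_j)\Big)^n\Big|
\le\frac{d_m}K. \label{eq:fourier}
\end{equation}
The $n$-th power tends to zero by Eq. (\ref{eq:phase}).

Take any subsequence of $n$ along which every $z_k$ has a limit
$\zeta_k$. These limits are nonincreasing, obey Eq. (\ref{eq:rec}) for
all $k$, and satisfy $\zeta_K+\dots+\zeta_{2K-1}=1$ for all $K$. In
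particular they are positive and $\zeta_K\le2\zeta_{2K-1}$. Let
$\mu_K$ be the probability measure on $[0,1]$ with mass $\zeta_k$ at
$\log_2(\zeta_K/\zeta_k)$, for $K\le k<2K$. By Eq. (\ref{eq:fourier})
each of its Fourier coefficients with $m\ne0$ tends to zero as
$K\to\infty$. By Weyl's criterion $\mu_K$ tends to the uniform
measure, so
\[
K\zeta_K=\int2^t\,d\mu_K(t)\longrightarrow\int_0^12^t\,dt
=\frac1{\ln2}.
\]
Iterating Eq. (\ref{eq:rec}) $s$ times and letting $s\to\infty$ now
gives
\[
\zeta_k=\sum_{l=2^sk}^{2^s(k+1)-1}\zeta_l
\longrightarrow\frac1{\ln2}\ln\frac{k+1}k=\omega_k .
\]
All subsequential limits coincide, so $z_k\to\omega_k$ by compactness.
This completes the proof of Eq. (\ref{eq:small}).

In summary, for every $q>0$ and every distribution, Tsallis entropy is
the optimal number of questions in a definite search, up to an error
of at most $\min\{1,\sum_ip_i^q\}$. For generic systems of independent
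particles the true error tends to the constant (\ref{eq:small}) when
$q<1$, and has the same order as this bound when $q>1$.

The analysis has limits. The price of a question depends only on the
volume being searched, and any division of that volume is allowed. For
$q>1$ we have not found an exactly optimal strategy, nor shown that
$\Delta_n/Z^n$ converges. As for earlier work, the lower bound
(\ref{eq:lower}) is the chain rule argument which Suyari \cite{Su}
gave for Tsallis entropy and code trees. What we believe to be new are
the upper bounds in Eqs. (\ref{eq:main}) and (\ref{eq:codes}), beyond
the Shannon case, and Eqs. (\ref{eq:large}) and (\ref{eq:small}). The
proof of Eq. (\ref{eq:first}) adapts Gallager's analysis \cite{G}. The
second strategy combines halving, as in Knuth and Yao \cite{KY}, with
the device of filling a bin from a second cell, as in Walker's alias
method \cite{W}. Comparison with the distribution in which every
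probability is split in half was used for couplings in \cite{CGV}, and
equidistribution modulo one was applied to block codes in \cite{Sz}.

Other coding theorems reach R\'enyi or Tsallis entropy through a
nonlinear or escort mean of the code lengths \cite{Ca,Be,CB}, or reach
particular trace-form entropies by altering the Kraft constraint
\cite{FO}. Their costs differ from ours, which is an ordinary mean
over an actual tree of questions. An error of one bit in R\'enyi
entropy, as in Campbell's theorem \cite{Ca}, amounts to $\sum_ip_i^q$
in the units of $H_q$. For $q<1$ this grows exponentially with the
number of particles, whereas the error in Eq. (\ref{eq:mainq}) never
exceeds $1$.

We close with the question of \cite{WW} about other entropies. Eq.
(\ref{eq:main}) answers it for all concave trace forms, including the
two-parameter family of \cite{KLS} in its concave range. One can also
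start from the price. Let $g\ge0$ be continuous, with $g(0)=0$ and
$g(1)=1$. If $g$ is concave and nondecreasing, extend it by $g=1$
beyond $1$ and put $f_0(x)=\sum_{j\ge1}2^{-j}g(2^jx)$. If $g$ is convex
and $\sum_{j\ge0}2^jg(2^{-j})<\infty$, put
$f_0(x)=-\sum_{j\ge0}2^jg(2^{-j}x)$. In both cases
$f(x)=f_0(x)-xf_0(1)$ is concave and satisfies Eq. (\ref{eq:fg}), so
each such way of gathering information has an entropy which measures
its cost.

R\'enyi entropy $R_q=(1-q)^{-1}\log_2\sum_ip_i^q$ is not of trace
form, but it comes from the same search. Guided by Eq.
(\ref{eq:equal}), define $L_q(p)$ by
$C_q(p)=(\lambda^{L_q}-1)/(\lambda-1)$. It is the number of
consecutive halvings, not necessarily an integer, which costs as much
as the optimal search. Since $\sum_ip_i^q=\lambda^{R_q}$, Eq.
(\ref{eq:mainq}) places $C_q(p)$ between the values of the increasing
function $(\lambda^L-1)/(\lambda-1)$ at $L=R_q$ and $L=R_q+1$. Hence
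$L_q$ is well defined and, for every $q>0$,
\begin{equation}
R_q(p)\le L_q(p)\le R_q(p)+1,\qquad
\lim_{n\to\infty}\frac{L_q(p^{\otimes n})}n=R_q(p).
\end{equation}
Tsallis entropy thus measures the cost of the search, and R\'enyi
entropy with the same $q$ measures its effective depth.

\end{document}
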